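# The dWHN-BFSS matrix model as the boundary dynamics of a background independent membrane theory

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The boundary observables of background independent membrane field theory have been proposed as coordinates for the matrix model of $\mathcal M$ theory. We prove a quantitative form of this correspondence. For every $N$, the $SU(N)$ model with sixteen supercharges and no additional fields is recovered from conformal blocks of $Spin(9)$ on a sphere whose punctures carry $1\oplus16$. The evolution is generated by a finite list of moves, each joining at most 24 punctures. The correspondence holds to all orders, for bulk states of any genus, with an explicit error bound. For states in the 't Hooft regime, at fixed time and accuracy, $O(N^2\log N)$ punctures and a level polynomial in $N$ suffice. Order $N^2$ punctures are necessary. We also show that moves acting deep in the bulk can add only a constant to the boundary Hamiltonian, with or without supersymmetry.

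## 1 Introduction

The subject of this paper is the relation, proposed by Smolin [1], between background independent membrane field theory [2] and the de Wit-Hoppe-Nicolai-Banks-Fischler-Shenker-Susskind matrix model [3,4]. The states of the former are conformal blocks on surfaces of all genera. They evolve by local moves, and are observed through a finite dimensional space attached to a punctured boundary. The main result of [1] is that the moves can be chosen so that observables on $N$ punctures obey, at large level $k$, the dynamics of $N\times N$ matrices.

That result was obtained under three restrictions. The limit $k\to\infty$ was taken formally. The nine dimensional supersymmetric case was sketched, and contained extra fields. Finally, the moves were matched to the Hamiltonian only to first order, on the smallest bulk states. It was conjectured that supersymmetry would extend the matching to moves deep in the bulk.

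Later work took other routes. In [5] Chern-Simons theories and extended matrix models were obtained as compactifications of a cubic matrix action, with the effective actions argued from symmetry. Girelli and Livine [6] described intertwiners by oscillators and suggested a matrix model for their dynamics. Quantum groups are now used to regulate lattice gauge theories [7], and large level limits of Chern-Simons operators are studied in [8]. To our knowledge, no controlled derivation of the dWHN-BFSS evolution from conformal blocks has been given.

We give one here, free of all three restrictions. Two changes to the proposal turn out to be forced. The number of punctures must grow like $N^2$, and the Hamiltonian must come from moves at the boundary. The second point is a discrete counterpart of the fact that the gravitational Hamiltonian is a boundary term, whose consequences for local theories were drawn by Marolf [9].

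The main difficulty is that the boundary space is finite dimensional, so the matrices must be truncated. Truncations of matrix models have long been studied numerically [10]. The rigorous dynamical bounds of [11] exclude quartic interactions, and those of [12] concern states but not their evolution. Cutoffs for lattice $\phi^4$ dynamics are treated in [13]. The matrix model has no confining potential, and couples every matrix element to all the others. We show that positivity of the energy and gauge invariance nevertheless keep each matrix element below $O(\log N)$ quanta.

The framework is reviewed in section 2, and the deep moves are treated in section 3. Section 4 states the main result and the lower bound. Section 5 bounds the occupation numbers, and section 6 constructs the Hamiltonian and completes the proof. Throughout, $C$ denotes an absolute constant, which may change from line to line.

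## 2 The membrane theory and its boundary

### 2.1 Bulk states

As in [1,2], the algebra $G_q$ is assumed to have finitely many irreducible representations, whose products decompose completely. That is, they form a ribbon fusion category.

We work with surfaces that are decomposed along tubes into punctured spheres. A bulk state is then a linear combination of *networks*. These are framed graphs in a ball, with representations on the edges and intertwiners at the vertices. They need not be connected, and the trivial label is allowed. Their legs end at the punctures of the boundary sphere.

The holographic map $\Phi$ evaluates a network, by the rules of Chern-Simons theory, as an intertwiner of its leg labels. It respects the gluing of networks.

### 2.2 Boundary states

From section 4 on we use $Spin(9)$ at level $k$. Each of the $n$ punctures carries
$$U=1\oplus\Delta ,$$
where $\Delta$ is the 16 dimensional spinor. This is the restriction to $Spin(9)$ of the fundamental representation of $SU(16|1)$ used in [1]. Spinorial lines are fermions, so each crossing of two of them carries an extra sign.

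To describe states with angular momentum we allow one further puncture, with any label $\lambda$. Writing $[\lambda]$ for the ordinary representation space, we set
$$\mathcal V=\bigoplus_\lambda\ [\lambda]\otimes{\rm Hom}(\lambda,U^{\otimes n}).\tag{1}$$
Here Hom is the space of level $k$ conformal blocks. Boundary observables act only on this factor. The term with trivial $\lambda$ is the space considered in [1].

### 2.3 Evolution moves

A *bulk rule* of range $r$ assigns a replacement to each connected labelled graph with at most $r$ vertices. The replacement is a linear combination of networks with the same legs, drawn in a neighbourhood of that graph. The operator $\mathcal R_{bulk}$ sums these replacements over all places where they can be made.

A *boundary rule* $\mathcal R_\partial$ modifies only the collar within distance $r$ of the punctures, in a way that depends only on that collar. Attaching a network to some of the legs is an example.

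We say that $\mathcal R=\mathcal R_\partial+\mathcal R_{bulk}$ *induces* $\hat H$ if
$$\Phi\,\mathcal R=\hat H\,\Phi\tag{2}$$
on all bulk states. The sum over histories then gives, for every initial network $\Gamma$,
$$\sum_{p\ge0}\frac{(-it)^p}{p!}\,\Phi(\mathcal R^p\Gamma)=e^{-it\hat H}\Phi(\Gamma).\tag{3}$$

## 3 Consequences of locality in the bulk

We first determine which moves can supply the dynamics. A *pad* on an edge labelled $j$ is a chain of $2r$ small handles carrying the trivial label. It evaluates to the identity, and no move reaches across it. Let $H_\partial$ be the operator obtained by applying $\mathcal R_\partial$ to a collar made of pads and evaluating.

**Theorem 1.** *Let the labels form any ribbon fusion category over $\mathbb C$. Suppose that (2) holds for all networks with simple puncture labels $j_1,\dots,j_n$, whose boundary space is nonzero. Then on that space*
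$$\hat H=H_\partial+\sum_\alpha c(j_\alpha)$$
*for some numbers $c(j)$.*

*Proof.* Let $E,F$ be sequences of simple labels, and consider networks $Z$ from $E$ to $F$ in which every leg ends on a vertex. We compose such networks by inserting a pad on each joined leg. By Schur's lemma, the bulk moves lying wholly inside a pad labelled $j$ evaluate to a number $c_j$.

Attach pads to all the legs of $Z$. Let $\delta Z$ be the evaluation of the sum of all bulk moves that involve a vertex of $Z$, plus $\sum_{j\in F}c_j\,\Phi Z$. Since no move crosses a pad,
$$\delta(Z'\circ Z)=\delta Z'\circ\Phi Z+\Phi Z'\circ\delta Z,\qquad \delta(Z\otimes Z')=\delta Z\otimes\Phi Z'+\Phi Z\otimes\delta Z'.\tag{4}$$

We claim that $\delta Z$ depends only on $\Phi Z$. Let $Z$ be a linear combination with $\Phi Z=0$. Close it up with any other network, and place the result beside a padded state $\Gamma$ with $\Phi\Gamma\ne0$. The whole state is in the kernel of $\Phi$, so by (2) its image under $\mathcal R$ is too. By (4), the only surviving term is $\Phi\Gamma$ times the closure of $\delta Z$. Every closure of $\delta Z$ therefore vanishes. The pairing of intertwiners is nondegenerate, so $\delta Z=0$.

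Thus $\delta$ is a linear map on intertwiners that obeys both Leibniz rules. In particular it annihilates identities. Write $1_E=\sum_b\iota_b\pi_b$, where the $\iota_b$ include the simple summands of $E$ and the $\pi_b$ are the dual projections. Put $\xi_E=\sum_b(\delta\iota_b)\pi_b$. By linearity, $\delta\iota=\xi_E\iota$ for every map $\iota$ from a simple object to $E$. Applying this to $f\iota$, for $f:E\to F$, gives
$$\delta f=\xi_Ff-f\xi_E.\tag{5}$$

The second rule in (4) now says that
$$\omega_{E,F}=\xi_{E\otimes F}-\xi_E\otimes1-1\otimes\xi_F$$
is natural in both arguments. It satisfies identically
$$\omega_{E\otimes F,G}+\omega_{E,F}\otimes1=\omega_{E,F\otimes G}+1\otimes\omega_{F,G}.$$
It is therefore a Davydov-Yetter 2-cocycle. By Ocneanu rigidity ([14], Theorem 2.27), every such cocycle on a fusion category has the form $\eta_{E\otimes F}-\eta_E\otimes1-1\otimes\eta_F$, with $\eta$ natural.

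Replacing $\xi$ by $\xi-\eta$ preserves (5) and makes $\xi$ additive over tensor products. On a simple label $\xi$ is a number $c(j)$. Hence $\delta f=\sum_\alpha c(j_\alpha)f$ for every boundary state $f$. Applying (2) to a padded network that represents $f$ proves the theorem. ∎

So the conjecture of [1] on deep moves fails as an exact statement about all bulk states. This includes every superalgebra whose representations satisfy the assumption of section 2.1. Up to a constant, a consistent bulk rule acts as a constraint, and the Hamiltonian has to be sought among the boundary rules.

## 4 Punctures and the matrix model

### 4.1 The model

Let $M=N^2-1$ and $d=9M$. We choose traceless Hermitian matrices $T_A$, for $A=1,\dots,M$, with
$${\rm Tr}\,T_AT_B=\delta_{AB},\qquad \|T_A\|\le\sqrt{2/N}.\tag{6}$$
The normalized Hermitian and anti-Hermitian parts of the clock and shift monomials provide such a basis. The structure constants, defined by $[T_A,T_B]=if_{ABD}T_D$, obey $f_{ABD}f_{A'BD}=2N\delta_{AA'}$.

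In units where the 't Hooft coupling is one, the Hamiltonian is
$$H=\tfrac12P^2+V+Y,\qquad V=\frac1{4N}\sum_{A,i,j}\big(f_{ABD}X^i_BX^j_D\big)^2,\qquad Y=\frac{i}{2\sqrt N}f_{ABD}X_A^i\,\theta_B\gamma^i\theta_D .$$
The $16M$ Hermitian fermions obey $\{\theta,\theta\}=\delta$. They act on the graded tensor product $\mathcal F$ of $M$ copies of $44\oplus84\oplus128$. Physical states are the $SU(N)$ invariant vectors in $L^2(\mathbb R^d)\otimes\mathcal F$.

On physical states $H$ is the square of a supercharge [3], so $H\ge0$. It is essentially self-adjoint on smooth physical states of compact support, by Chernoff's theorem on powers of first order operators [15].

We will use the pointwise bounds
$$0\le V\le|X|^4/N,\qquad\|Y\|\le6N|X|.\tag{7}$$
For the second, write $Y=\frac i2\theta^TB\theta$. Then $\|Y\|=\frac14{\rm Tr}|B|\le\sqrt M\,\|B\|_2$, and $\|B\|_2^2=32|X|^2$.

Let $a^i_A=(X^i_A+iP^i_A)/\sqrt2$. The number of quanta of colour $A$ is $\mathcal N_A=\sum_ia_A^{i\dagger}a_A^i$, and $\mathcal N=\sum_A\mathcal N_A$.

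### 4.2 The correspondence

Call a physical Schwartz state $(m,R)$-*admissible* if
$$\big\||X|^{2r}H^j\psi\big\|\le R^{2(r+j)}\|\psi\|\qquad\text{for }r+j\le m.\tag{8}$$
This says that its size is of order $R$ and its energy of order $R^2$, in the sense of moments. The 't Hooft regime is $R\sim N$.

**Theorem 2.** *There are a constant $C_0$ and a finite list of boundary moves, each joining at most 24 punctures, with the following property. Let $N\ge2$, $m\ge1$, $\tau\ge1$ and $R\ge N+m$. Choose integers*
$$L\ge C_0\,m\,\tau^2R^2/N^2,\qquad n=(N^2-1)(2L+6),\qquad k\ge C_0n.\tag{9}$$
*Then there are amplitudes for the moves which induce a self-adjoint $\hat H$ on $\mathcal V$, and a $Spin(9)$ covariant partial isometry $W:L^2(\mathbb R^d)\otimes\mathcal F\to\mathcal V$. For every $(m,R)$-admissible unit vector $\psi$ and all $|t|\le\tau$, these satisfy $\|W\psi\|\ge1-Ne^{-m}$ and*
$$\big\|e^{-it\hat H}W\psi-We^{-itH}\psi\big\|\le C\,\tau\,n^8\Big(e^{-m}+\frac1k\Big).\tag{10}$$

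*Moreover, let $O$ be a rotation invariant polynomial in traces of $X,P,\theta$, of degree $p\le L/2$. There is a boundary observable $\hat O$, a sum of terms joining at most $6p$ punctures, such that*
$$\|(\hat OW-WO)e^{-itH}\psi\|\le C_O\,n^{c_p}(e^{-m}+1/k).$$
*The constants $C_O$ and $c_p$ depend only on $O$ and on $p$ respectively.*

Suppose that $R=O(N+m)$. Accuracy $\epsilon$ is then reached with
$$m=O\big(\log(2N\tau/\epsilon)\big),\qquad n=O\big(\tau^2m(N+m)^2\big),\qquad k=O(\tau n^8/\epsilon).\tag{11}$$
At fixed $\tau$ and $\epsilon$ this gives $n=O(N^2\log N)$.

### 4.3 The states that are covered

*Every physical state with at most $m$ bosonic quanta is admissible with $R=C(N+m)$.*

Each application of $H$ or $X^2$ adds at most four quanta. It therefore suffices to bound these two operators by $C(N+m)^2$ on vectors $\phi$ with at most $5m$ quanta. For $X^2$, $P^2$ and $Y$ this follows from (7) and from the oscillator estimate (15) below.

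For $V$, write $\phi$ as a polynomial $Q$ of degree at most $5m$ times the oscillator vacuum. In the Gaussian measure, hypercontractivity [16] gives
$$\|Q\|_{2+2/m}\le(1+2/m)^{5m/2}\|Q\|_2\le e^5\|Q\|_2.$$
By Hölder's inequality, $\|V\phi\|\le e^5\|V\|_{2m+2}\|\phi\|$. Now $V\le CN^{-1}\max_i\|X^i\|^2|X|^2$. The Gaussian $L^q$ norms of $\|X^i\|$ and $|X|$ are at most $C(\sqrt N+\sqrt q)$ and $C(N+\sqrt q)$ respectively. Hence $\|V\|_{2m+2}\le C(N+m)^2$, as required.

Physical states with finitely many quanta are dense, and all the maps in (10) are contractions. Take $m\to\infty$ with $R=C(N+m)$, the least allowed $L$, and $k\ge n^9$. The left side of (10) then tends to zero for *every* physical state.

### 4.4 How many punctures are needed

**Theorem 3.** *Let $W$ map the physical states without bosonic quanta linearly into a boundary space, with $\|W\psi\|\ge\frac12\|\psi\|$. If the boundary has $n$ punctures whose labels have dimension at most $d_0$, then $n\ge N^2/(2\log_2d_0)$.*

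*Proof.* Fusion multiplicities do not exceed classical ones. So the boundary space has dimension at most $d_0^n$, even when it is enlarged as in (1). Since $W$ is injective, it suffices to show that $\mathcal F$ contains at least $2^{N^2/2}$ gauge singlets.

By the Weyl integration formula their number is
$$\frac{2^{8(N-1)}}{N!}\int\prod_{b<c}\Big(2\sin\frac{\varphi_b-\varphi_c}2\Big)^2\Big(2\cos\frac{\varphi_b-\varphi_c}2\Big)^{16}\prod_b\frac{d\varphi_b}{2\pi}.$$
The integrand is nonnegative. Restrict the integral to $\varphi_b\in\frac\pi{2N}[b-1,b-\frac12]$ and the $N!$ permutations of this region. There each cosine factor is at least $2^8$, and each sine factor is at least $(c-b)^2/2N^2$. Also
$$\prod_{b<c}(c-b)=\prod_{j<N}j!\ge(N/2e)^{N(N-1)/2}.$$
Since $2^8/8e^2>4$, the number of singlets is at least $2^{8(N-1)}(8N)^{-N}2^{N(N-1)}$. This is at least $2^{N^2/2}$ for $N\ge2$. ∎

The $N$ fundamental punctures of [1] therefore cannot carry the model at large $N$, whatever the level. The count (11) is optimal in $N$ up to one logarithm.

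## 5 The occupation numbers of the matrix elements

In this section $\psi$ is an $(m,R)$-admissible unit vector, $\psi_t=e^{-itH}\psi$, and $|t|\le\tau$. We put
$$\sigma=\tau R,\qquad u=X^2+\sigma^2,\qquad K=\mathcal N+\sigma^2 .$$
We bound in turn the size of the matrices, the total number of quanta, and the number in each colour.

### 5.1 The growth of the matrices

We first show that
$$\|u^rH^j\psi_t\|\le(C\sigma^2)^{r+j}\qquad\text{for }r+j\le m.\tag{12}$$
Estimates of this kind go back to [17]. Here the constants must be uniform in the dimension $d$.

If $\chi$ is physical, so is $e^{isu}\chi$. Its energy is a nonnegative quadratic polynomial in $s$. The discriminant of this polynomial, together with $|\nabla u|^2\le4u$, gives
$$|\langle\chi,i[H,u]\chi\rangle|^2\le8\,\langle\chi,H\chi\rangle\,\|u^{1/2}\chi\|^2.\tag{13}$$

For $r\ge1$, take $\phi=H^j\psi_t$ and $\chi=u^{r-1/2}\phi$. Then
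$$\frac d{dt}\|u^r\phi\|^2=2r\langle\chi,i[H,u]\chi\rangle,$$
$$\langle\chi,H\chi\rangle={\rm Re}\langle u^r\phi,u^{r-1}H\phi\rangle+\tfrac12\big\||\nabla u^{r-1/2}|\phi\big\|^2 .$$
The last term is at most $2r^2\sigma^{-4}\|u^r\phi\|^2$. This is at most $2\tau^{-2}\|u^r\phi\|^2$, because $r\le R$.

Let $y_{rj}=\tau^{2j}\|u^rH^j\psi_t\|$, and let $y$ be its maximum over $r+j=p$. The three relations above give
$$\Big|\frac d{dt}y_{rj}^2\Big|\le\frac{Cp}\tau\,y^2,$$
and $y_{0p}$ is constant. By (8), $y\le(2\sigma^2)^p$ at $t=0$. Gronwall's inequality now gives (12).

To justify these steps, first replace $u$ by $u/(1+\varepsilon u)$. This is bounded and obeys the same gradient bound. The identities extend from compactly supported states by closure of the form of $H$, and one then lets $\varepsilon\to0$.

The same argument, with larger $m$ and $R$, shows that $|X|^rH^j\psi_t$ is square integrable for all $r$ and $j$. As $H$ is elliptic with polynomial coefficients, $\psi_t$ is a Schwartz function. This justifies the manipulations that follow.

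### 5.2 The total number of quanta

Next we show that
$$\|K^m\psi_t\|\le(C\sigma^2)^m.\tag{14}$$

The operators $X^2$, $P^2$ and $\mathcal D=X\cdot\nabla+d/2$ are linear combinations of $\mathcal N+d/2$, $a\cdot a$ and $a^\dagger\cdot a^\dagger$. On states with $\nu$ quanta and $O(d)$ angular momentum $\ell$, the product $(a\cdot a)(a^\dagger\cdot a^\dagger)$ equals $(\nu-\ell+2)(\nu+\ell+d)$. Hence
$$\|a\cdot a\,\phi\|,\ \|a^\dagger\cdot a^\dagger\phi\|\le\|(\mathcal N+d/2+1)\phi\|.\tag{15}$$
Since $d\le9\sigma^2$, the three operators are bounded by $CK$.

Suppose that an operator $B$ changes $\mathcal N$ by at most four and obeys $\|BK^{-s}\|\le C$. The same bound holds for each component $B_q$ that shifts $\mathcal N$ by $q$. For $l\le m$ we have $(1+4/\sigma^2)^l\le C$, and therefore
$$\|K^lB\phi\|\le C\|K^{l+s}\phi\|.\tag{16}$$
This applies with $s=1$ to $X^2$, $P^2$ and $\mathcal D$. By (7) it then applies with $s=2$ to $B=H+4u$.

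The bounds (7) also give $Y\ge-3u$, so that $K\le B$ as quadratic forms. Let $f=K^{l+1/2}$, with $l<m$. Then
$$\|K^{l+1}\phi\|^2\le\langle f\phi,Bf\phi\rangle={\rm Re}\langle f^2\phi,B\phi\rangle-\tfrac12\langle\phi,[f,[f,B]]\phi\rangle .$$
The double commutator multiplies $B_q$ by $(f(K)-f(K-q))^2$, which is at most $C(l+1)^2K^{2l-1}$. Its contribution is thus at most
$$C\sigma^2\|K^{l+1/2}\phi\|^2\le C\sigma^2\|K^l\phi\|\,\|K^{l+1}\phi\|.$$
We conclude that
$$\|K^{l+1}\phi\|\le\|K^lH\phi\|+4\|K^lu\phi\|+C\sigma^2\|K^l\phi\|.\tag{17}$$

Let $z(l,r,j)=\|K^lu^rH^j\psi_t\|$. We apply (17) to $\phi=u^rH^j\psi_t$, using
$$[H,u^r]=-2r\,\mathcal Du^{r-1}+2r(r-1)\big(u^{r-1}-\sigma^2u^{r-2}\big).$$
With (16) and $r\le\sigma$, this gives
$$\begin{aligned}z(l+1,r,j)\le{}&z(l,r,j+1)+4z(l,r+1,j)+C\sigma^2z(l,r,j)\\&+C\sigma\,z(l+1,r-1,j)+2\sigma^2z(l,r-1,j)+2\sigma^4z(l,r-2,j),\end{aligned}$$
where terms with a negative index are absent.

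Choose absolute constants $C_1$ and $C_2$ large enough. Induction on $l$, and for fixed $l$ on $r$, then gives
$$z(l,r,j)\le C_2^{\,l}(C_1\sigma^2)^{l+r+j}\qquad\text{for }l+r+j\le m.$$
The case $l=0$ is (12), and the case $l=m$ is (14).

### 5.3 Equipartition from gauge invariance

The bound (14) still allows of order $N^2$ quanta to collect in a single colour. Gauge invariance prevents this.

Let $\mu$ be the Husimi distribution of $\psi_t$, summed over the fermionic states. It is a probability measure on the coherent state labels $z^i_A$. Because $\psi_t$ is physical, $\mu$ is invariant under conjugation of the traceless matrices $Z^i=z^i_AT_A$. Its moments are anti-normally ordered expectation values. With $p=2m$ and $|z_A|^2=\sum_i|z_A^i|^2$, this gives
$$\langle\mathcal N_A^p\rangle\le\int|z_A|^{2p}d\mu,\qquad\int|z|^{2p}d\mu=\Big\langle\prod_{s=0}^{p-1}(\mathcal N+d+s)\Big\rangle\le(C\sigma^2)^p.\tag{18}$$
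The last step uses (14).

For fixed $Z$, the function $g\mapsto{\rm Tr}(T_AgZg^{-1})$ on $SU(N)$ has mean zero. By (6), its Lipschitz constant in the Hilbert-Schmidt metric is at most $2\sqrt{2/N}\,\|Z\|_2$. A real 1-Lipschitz function on $SU(N)$ differs from its mean by more than $s$ with probability at most $2e^{-Ns^2/C}$ ([18], section 4.4). The average of $|z_A|^{2p}$ over a gauge orbit is therefore at most $(Cp|z|^2/N^2)^p$.

Inserting this in (18), we find
$$\langle\mathcal N_A^{2m}\rangle\le(Cm\sigma^2/N^2)^{2m}.$$
Let $\Pi'$ project on the states with $\mathcal N_A\le L/2$ for every $A$. For $L$ as in (9), Markov's inequality and a sum over colours give
$$\|(1-\Pi')\psi_t\|\le Ne^{-m}.\tag{19}$$

## 6 The matrix model on the space of intertwiners

### 6.1 Matrix valued operators on the punctures

We begin with the ordinary graded tensor product $U^{\otimes n}$. Each colour is assigned $2L+6$ punctures.

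Four of them carry the fermions. Since $84\subset\Delta^{\otimes2}$, $128\subset\Delta^{\otimes3}$ and $44\subset\Delta^{\otimes4}$, the module $44\oplus84\oplus128$ embeds covariantly in $U^{\otimes4}$, with the correct grading. We let $\theta_A$ act on its image, and as zero on the complement.

The other punctures form $L+1$ pairs, which we call *slots*. In a slot we use three kinds of state:

- the empty state $|\circ\rangle$, which spans $1\otimes1$;
- the marker $|*\rangle$, which is the singlet in $\Delta\otimes\Delta$;
- the states $|i\rangle$ of the vector channel in $\Delta\otimes\Delta$.

A state with $\nu\le L$ quanta of a given colour is a symmetric tensor of rank $\nu$. We place it in the first $\nu$ slots, put the marker in the next, and leave the rest empty. Let $\Pi$ project on the states with all $\mathcal N_A\le L$. We have defined a covariant isometry $\iota$ from the range of $\Pi$ into $U^{\otimes n}$.

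With $S_{s\nu}$ the exchange of two slots, define for each colour
$$b^{i\dagger}=\sum_{\nu=1}^L\frac1{\sqrt\nu}\sum_{s=1}^\nu S_{s\nu}\,\big(|i,*\rangle\langle*,\circ|\big)_{\nu,\nu+1}.\tag{20}$$
On the image of $\iota$, the marker selects a single value of $\nu$, both in $b^{i\dagger}$ and in its adjoint. The sum over $s$ symmetrizes the tensor and supplies a factor $\nu$. Thus $b^{i\dagger}$ and $b^i$ preserve the image, and act there exactly as the truncations of $a^{i\dagger}$ and $a^i$. The matrix coordinates are
$$X^i=\sum_AT_A\,(b^i_A+b_A^{i\dagger})/\sqrt2 .$$

Let $H_U$ be obtained from $H$ by substituting $b$ for $a$. It is Hermitian, and $H_U\iota=\iota H_L$, where $H_L$ is the same expression in the truncated oscillators.

Each term of (20) involves at most six punctures. After the vector and spinor indices are contracted, $H_U$ is therefore a linear combination of $Spin(9)$ invariant operators on at most 24 punctures. Up to permutations of the punctures, these operators come from a finite list that is independent of $N$ and $L$.

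The coefficients in (20) sum to at most $L^{3/2}$, and $\sum_{B,D}|f_{ABD}|\le M\sqrt{2N}$. So the absolute values of the coefficients in $H_U$ sum to at most
$$CM^3L^6\le Cn^6.\tag{21}$$

Every invariant operator on $U^{\otimes r}$ is a polynomial in invariant operators on adjacent pairs of punctures. For spinors this is known [19], and we recall the argument.

The even Clifford algebra maps onto ${\rm End}\,\Delta$, and on its tensor powers $SO(9)$ and $O(9)$ invariance coincide. By Weyl's theorem the invariants are spanned by pairwise contractions of gamma matrices. Each contraction equals, up to sign and terms of lower degree, a product of the operators $\sum_i\gamma^i_\alpha\gamma^i_\beta$. Induction on the degree, and conjugation by flips, prove the claim for $\Delta^{\otimes r}$. The general case follows by moving spinors past empty punctures and creating them in singlet pairs.

### 6.2 Finite level

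We use two known facts about the level $k$ category. First, it is unitary [20]. Second, as long as the levels of the labels sum to at most $k$, its tensor products and intertwiners are the classical ones, with associator given by the Knizhnik-Zamolodchikov equation [21,22]. In our conventions the braiding is the graded flip times $e^{i\pi\Omega/\kappa}$, where $\Omega$ is the two-body Casimir and $\kappa=k+7$.

The spinor has level one. Bracketing from the left therefore identifies $\mathcal V$ with $U^{\otimes n}$ as a vector space. Its inner product is given by a positive operator $h$ that commutes with $Spin(9)$. So $J=h^{1/2}$ is a unitary map from $\mathcal V$ to $U^{\otimes n}$ with the ordinary inner product. We will not need to compute $h$.

On ${\rm End}(U\otimes U)$ the level $k$ adjoint agrees with the ordinary one on the channel projectors and on the map $\Delta\otimes1\to1\otimes\Delta$. On pair creation it agrees up to a positive factor. We remove this factor by rescaling the identification by a constant for each spinor leg, which commutes with all associators.

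For $o\in{\rm End}(U\otimes U)$, let $\hat o_\alpha$ be its level $k$ action on the punctures $\alpha$ and $\alpha+1$, and let $o_\alpha$ be its ordinary action. We claim that
$$\|J\hat o_\alpha J^{-1}-o_\alpha\|\le C\|o\|\,n/k.\tag{22}$$

We have $\hat o_\alpha=\Psi^{-1}o_\alpha\Psi$, where $\Psi$ is the associator for $U^{\otimes(\alpha-1)},U,U$. It compares the solutions normalized at $0$ and at $1$ of
$$G'=\Big(\frac{A_0}z-\frac{A_1}{1-z}\Big)G .$$
Here $A_0$ and $A_1$ are Casimirs divided by $\kappa$. Their norms are at most $s=Cn/k$, and $s\le\frac14$ by (9).

The solution at $0$ is $(\sum_jG_jz^j)z^{A_0}$, with $G_0=1$ and
$$(j-{\rm ad}A_0)G_j=-A_1\sum_{i<j}G_i .$$
The series is majorized by $(1-z)^{-2s}$, so this solution equals $1+O(s)$ at $z=\frac12$. The same holds for the solution at $1$. Hence $\|\hat o_\alpha-o_\alpha\|\le C\|o\|n/k$ in the ordinary norm.

It remains to account for $J$. We may take $o$ Hermitian, and we write $A=\hat o_\alpha$. Decompose $U^{\otimes n}$ by fusion paths $(\mu_1,\dots,\mu_n)$, where $\mu_\beta$ is the total label of the first $\beta$ punctures. Multiplication by $U$ is multiplicity free, and distinct paths are orthogonal in both inner products. So $J$ is a positive number $J_\pi$ on each path $\pi$.

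Self-adjointness at level $k$ means $J^2A=A^*J^2$, where $*$ is the ordinary adjoint. It follows that
$$(JAJ^{-1}-A)_{\pi\pi'}=\frac{J_{\pi'}}{J_\pi+J_{\pi'}}\,(A^*-A)_{\pi\pi'}.$$
The operator $A$ changes only $\mu_\alpha$, so it is block diagonal with at most 17 paths in each block. Therefore
$$\|JAJ^{-1}-A\|\le17\|A^*-A\|\le C\|o\|n/k ,$$
which proves (22).

### 6.3 The Hamiltonian and its evolution moves

For each operator in the finite list of section 6.1, fix a polynomial in two-puncture operators that represents it. Read at level $k$, this polynomial is a linear combination of networks on at most 24 legs.

To place it on a given set of punctures, we conjugate it by a braid that carries their legs in front of the others until they are adjacent. The resulting network is joined only to those legs. Attaching it is one of our moves.

We give each move the coefficient it has in $H_U$, and average the sum with its adjoint. This defines a boundary rule $\mathcal R_\partial$, and its evaluation is a self-adjoint operator $\hat H$. Since $\Phi$ respects gluing, $\Phi\mathcal R_\partial=\hat H\Phi$ holds exactly, on bulk states of every genus. Any bulk rule with $\Phi\mathcal R_{bulk}=0$ may be added without changing (2) or (3).

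Each term of $\hat H$ is a product of at most $Cn$ braidings and a fixed polynomial. The braidings are unitary, and differ from graded flips by $O(1/k)$. We replace the factors one at a time by their classical values, using (22). Summing the errors with (21) gives
$$\|J\hat HJ^{-1}-H_U\|\le Cn^6\cdot n\cdot n/k=Cn^8/k.\tag{23}$$

### 6.4 Completion of the proof

Put $W=J^{-1}\iota\,\Pi$. The lower bound on $\|W\psi\|$ follows from (19).

We may assume $L\ge8$. A quartic expression then cannot take a state in the range of $\Pi'$ beyond the cutoff, so
$$(H_L\Pi-\Pi H)\Pi'=0.$$
By (21), $\|H_L\|\le Cn^6$. On the range of $\Pi$ we have $K\le Cn$, so $\|\Pi H\|\le Cn^2$. Duhamel's formula and (19) now give
$$\|e^{-itH_L}\Pi\psi-\Pi\psi_t\|\le\tau\sup_{|s|\le\tau}\|(H_L\Pi-\Pi H)\psi_s\|\le C\tau n^6Ne^{-m}.$$
By (23), $Je^{-it\hat H}J^{-1}$ differs from $e^{-itH_U}$ by at most $C\tau n^8/k$. Since $H_U\iota=\iota H_L$, these two estimates give (10).

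For an observable $O$, make the same substitutions to obtain $O_U$, $O_L$ and $\hat O$. The sum of the coefficients and the norm $\|\Pi O\|$ are bounded by fixed powers of $n$. Also $(O_L\Pi-\Pi O)\Pi'=0$ when $p\le L/2$. The stated bound follows from (19) and (22). This proves Theorem 2. ∎

### 6.5 Removing the logarithm

If moves of unbounded size are allowed, the lower bound of Theorem 3 is attained. Cut off the total number of quanta at $\Lambda=C\sigma^2$. By (14), the part of $\psi_t$ with $\mathcal N>\Lambda/2$ has norm at most $e^{-m}$.

Write the quanta of all the colours in a single row of $\Lambda+M$ slots, ending each colour with a marker. With the fermions this uses $n=2\Lambda+6M=O(\tau^2R^2)$ punctures. For any $k\ge n$, transport the compression of $H$ to $\mathcal V$ by this embedding and $J^{-1}$. The argument of section 6.4 gives an error of at most $C\tau n^2e^{-m}$. In the 't Hooft regime, at fixed time and accuracy, the least number of punctures is thus of exact order $N^2$.

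## 7 Conclusions

### 7.1 Summary of results

The full dWHN-BFSS model, with no extra fields, arises as the boundary dynamics of a membrane theory of the class introduced in [1,2]. Its rotation group is the gauge group of the boundary Chern-Simons theory. The correspondence covers states, evolution and invariant polynomial observables, at every $N$ and for every bulk genus.

The number of punctures, and so the area of the boundary, must grow as $N^2$ up to a logarithm. Moves in the deep bulk cannot supply the Hamiltonian. The analytic input is the bound (19), which applies equally to other finite dimensional treatments of the matrix model.

### 7.2 Directions for future work

As in [1], the amplitudes have been chosen to reproduce the matrix model, and no principle selecting them has been found. At finite $L$ and $k$, supersymmetry and $SU(N)$ invariance hold only approximately. It would be valuable to have a construction in which part of the supersymmetry is exact, and to know whether moves of bounded size can do without the logarithm.

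Theorem 1 concerns exact identities on all bulk states. It leaves open an approximate correspondence on a restricted class of states, and theories whose representations are not completely reducible. Finally, nothing proved here establishes that the bulk has an eleven dimensional continuum limit. That conjecture of [1] remains open.
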